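\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Y}{\mathcal{Y}_{n+1}}
\newcommand{\ZZ}{\mathcal{Z}_{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Des}{Des}

\title{A short proof of the Type $B$ Whitehouse lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
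\subjclass[2020]{05E10, 20F55, 55R80, 55N91}

\begin{document}

\begin{abstract}
Brauner proved that a family of $B_n$-representations defined by Vazirani's idempotents appears both in the cohomology of a $\Z_2$-orbit configuration space and in a ring of functions filtered by Heaviside degree, and that the latter two agree as representations of $B_{n+1}$. We give a short proof. Read as functions on chambers, the idempotents bound the Heaviside filtration from below. Equivariant cohomology bounds it from above, and the two bounds have the same dimension. The argument needs no ring presentation, monomial basis or induced character.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To \emph{lift} a representation of the hyperoctahedral group $B_n$ is to extend the action to $B_{n+1}$. Brauner \cite{B} split $\Q[B_n]$ into $n+1$ representations that admit lifts, and described them in three ways: by idempotents, by cohomology, and by a filtered ring of functions. Our aim is to prove that the three descriptions agree by placing them in one vector space and comparing them by inclusion. Throughout, $n\ge 1$ and coefficients are rational.

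\subsection{Motivation from Type $A$}
The Eulerian idempotents (see Garsia--Reutenauer \cite{GR}) cut $\Q[S_n]$ into $n$ right ideals, each of which lifts to $S_{n+1}$ by a theorem of Whitehouse \cite{W}. Results of Hanlon \cite{H} and Sundaram--Welker \cite{SW} identify these ideals with the cohomology groups of the configuration space $\Conf_n(\R^3)$; see also \cite{B0}. Early--Reiner \cite{ER} found the lifts in the cohomology of $\Conf_{n+1}(SU_2)/SU_2$. Using a circle action, Moseley \cite{M} matched $H^*\Conf_n(\R^3)$ with the associated graded ring of the Varchenko--Gelfand filtration \cite{VG} on $H^0\Conf_n(\R)$, and Moseley--Proudfoot--Young \cite{MPY} did the same for the lifts.

\subsection{The Type $B$ theorem}
Regard $\SSS^1=U(1)$ and $\SSS^3=SU_2$ as the groups of unit complex numbers and unit quaternions, and put $\varphi(x)=-x/|x|^2$. For $d=1,3$, let
\begin{align*}
\Y^d&:=\{(p_0,\dots,p_n)\in(\SSS^d)^{n+1}: p_i\ne\pm p_j \text{ for } i\ne j\}/\SSS^d,\\
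\ZZ^d&:=\{(x_1,\dots,x_n)\in(\R^d\setminus\{0\})^n: x_i\notin\{x_j,\varphi(x_j)\}\text{ for } i\neq j\},
\end{align*}
where the quotient is by simultaneous left multiplication. These spaces carry actions of $B_{n+1}$ and $B_n$, respectively. Heaviside functions define filtrations $F_\bullet$ on $H^*\Y^1$ and $F'_\bullet$ on $H^*\ZZ^1$ (Definition~\ref{def:filt}), whose associated graded rings are denoted by $\gr$. Finally, $G_n^{(k)}:=\g_k\Q[B_n]$, where $\g_0,\dots,\g_n$ are sums of Vazirani's idempotents in the Mantaci--Reutenauer algebra (Definition~\ref{def:idem}).

\begin{theorem}[Brauner {\cite[Thm.~1.1]{B}}]\label{thm:main}
Let $0\le k\le n$. Then
\begin{equation}\label{eq:iso1}
G_n^{(n-k)}\cong H^{2k}\ZZ^3\cong\gr(H^*\ZZ^1)_k
\end{equation}
as $B_n$-representations, and these lift to isomorphic $B_{n+1}$-representations
\begin{equation}\label{eq:iso2}
H^{2k}\Y^3\cong\gr(H^*\Y^1)_k.
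\end{equation}
\end{theorem}

We will identify both $H^*\Y^1$ and $H^*\ZZ^1$ with $\Q[B_n]$ and establish a chain of subspaces
\begin{equation}\label{eq:chain}
G_n^{(n)}\oplus G_n^{(n-1)}\oplus\dots\oplus G_n^{(n-k)}\ \subseteq\ F'_k\ \subseteq\ F_k\ \subseteq\ \rho\big(H^{2k}_T\Y^3\big).
\end{equation}
Here $T=U(1)$, and $\rho$ evaluates an equivariant class at fixed points. The left side has the same dimension as $H^{2k}_T\Y^3$, so every inclusion is an equality. Theorem~\ref{thm:main} follows by taking successive quotients.

The proof in \cite{B}, which is the only one we know, first finds presentations of the ordinary and equivariant cohomology rings. It then passes to a second associated graded ring, decomposes that ring by signed set partitions, and matches the pieces with induced characters computed by Douglass--Tomlin \cite{DT}. None of these steps is needed here. Beyond textbook topology and the Fadell--Neuwirth fibration, we quote only the fact that Vazirani's elements are orthogonal idempotents, which is already part of the setting of the theorem.

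Several ingredients are borrowed. The circle action and the map $\rho$ come from Moseley \cite{M} and Moseley--Proudfoot--Young \cite{MPY}, and were used in Type $B$ in \cite[\S5]{B}; see also Dorpalen-Barry--Proudfoot--Wang \cite{DPW}. The Betti numbers are due to Feichtner--Ziegler \cite{FZ}. The cancellation in Lemma~\ref{lem:degree} is of a kind familiar from \cite{VG}, and the properties of the Reutenauer idempotent in Lemma~\ref{lem:block} are classical \cite{R}. What appears to be new is the first inclusion in \eqref{eq:chain}, and its use in a dimension count that settles everything else.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:back} fixes conventions and recalls the hidden action.
\item Section~\ref{sec:d1} treats $d=1$ and gives a criterion for a function to have low Heaviside degree.
\item Section~\ref{sec:d3} treats $d=3$ and proves the last inclusion in \eqref{eq:chain}.
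\item Section~\ref{sec:MR} proves the first inclusion and concludes Theorem~\ref{thm:main}.
\end{itemize}

\section{Background}\label{sec:back}

\subsection{Signed permutations}
We write $\ol{a}$ for the negative of a letter $a$, and treat $0$ and $\ol 0$ as different letters. The group $B_{n+1}$ consists of the permutations of $[n]_0^\pm:=\{0,\ol0,1,\ol1,\dots,n,\ol n\}$ that commute with the bar, and $B_n$ is the stabilizer of $0$. Products are compositions of functions.

For $J\subseteq[n]$, let $B_J\le B_n$ be the group of signed permutations of $J$. We write $v\in B_J$ as the word $v_1\cdots v_m$ listing the values $v(j)$, $j\in J$, in order of increasing $j$. For $w\in B_n$, let $w|_J\in B_J$ be the subword of $w$ formed by the letters $j$ and $\ol j$ with $j\in J$.

We view each $g\in\Q[B_J]$ as a function on $B_J$ by the rule
\begin{equation}\label{eq:fn}
g(v):=\text{the coefficient of $v^{-1}$ in $g$}.
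\end{equation}
Thus $(g\sigma)(v)=g(\sigma v)$ and $(\sigma g)(v)=g(v\sigma)$ for $\sigma\in B_J$. All our representations are right modules; in particular, groups act on cohomology by pullback.

\subsection{The hidden action}
For $p\in\Y^d$, set $p_{\ol a}:=-p_a$. Then $B_{n+1}$ acts on $\Y^d$ by $(\sigma p)_a=p_{\sigma^{-1}(a)}$. Each point has a unique representative with $p_0=1$, and $\Y^1$ is a $B_{n+1}$-stable subspace of $\Y^3$.

Identify $\R^3$ with the imaginary quaternions and $\R$ with the axis $\R\ii$. The stereographic projection
\[
\kappa:\SSS^d\setminus\{1\}\longrightarrow\R^d,\qquad \kappa(q):=(q+1)(q-1)^{-1},
\]
is a homeomorphism that commutes with conjugation by $U(1)$. It satisfies
\begin{equation}\label{eq:cot}
\kappa(e^{\ii\theta})=-\ii\cot(\theta/2)\qquad(0<\theta<2\pi),
\end{equation}
and $\kappa(-q)=\kappa(q)^{-1}=\varphi(\kappa(q))$ for $q\neq\pm1$. Hence $p\mapsto(\kappa(p_0^{-1}p_1),\dots,\kappa(p_0^{-1}p_n))$ is a homeomorphism $\Y^d\to\ZZ^d$. It is $B_n$-equivariant, with sign changes acting on $\ZZ^d$ through $\varphi$. From now on we regard $\ZZ^d$ as the space $\Y^d$ with the action restricted to $B_n$.

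\section{The $d=1$ case}\label{sec:d1}

\subsection{Chambers and Heaviside functions}
Let $p\in\Y^1$, with $p_0=1$. For each $j\in[n]$, exactly one of $p_j,p_{\ol j}$ lies on the open upper half-circle. Reading the indices of these $n$ points counterclockwise gives a word $w\in B_n$. The points with a given word form an open simplex, and these simplices, the \emph{chambers}, are the components of $\Y^1$. If $\sigma\in B_n$, then $\sigma p$ has word $\sigma w$. So \eqref{eq:fn} gives an identification of right $B_n$-modules
\[
H^*\Y^1=H^0\Y^1=\{\text{functions on }B_n\}=\Q[B_n].
\]
Products of functions on chambers are always pointwise.

\begin{definition}\label{def:filt}
For distinct $a,b,c\in[n]_0^\pm$, the \emph{signed cyclic Heaviside function} $y_{abc}$ is $1$ if $p_a,p_b,p_c$ are in counterclockwise order, and $0$ otherwise. Let $F_k$ be the span of all products of at most $k$ of the $y_{abc}$. Let $F'_k\subseteq F_k$ be the span of all products of at most $k$ of the $y_{0bc}$. With $F_{-1}=F'_{-1}=0$, put
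\[
\gr(H^*\Y^1)_k:=F_k/F_{k-1},\qquad \gr(H^*\ZZ^1)_k:=F'_k/F'_{k-1}.
\]
\end{definition}

These are the filtrations of \cite{B}, where the generators for $\ZZ^1$ are written $z_{bc}=y_{0bc}$ and $z_b=y_{0\ol0b}=1-y_{0b\ol0}$. The space $F_k$ is stable under $B_{n+1}$, and $F'_k$ is stable under $B_n$.

\subsection{A degree bound}
For a word $v=v_1\cdots v_m$, put $v^*:=\ol{v_m}\cdots\ol{v_1}$.

\begin{lemma}\label{lem:degree}
Let $J\subseteq[n]$ have size $m\ge1$, and let $f$ be a function on $B_J$. Then the function $w\mapsto f(w|_J)$ lies in $F'_m$. If $f(v^*)=(-1)^{m-1}f(v)$ for all $v\in B_J$, then it lies in $F'_{m-1}$.
\end{lemma}

\begin{proof}
Let $\delta_v$ be the indicator function of the condition $w|_J=v$. This condition says that, travelling counterclockwise from $p_0$, we meet $p_{v_1},\dots,p_{v_m},p_{\ol0}$ in this order. The condition $w|_J=v^*$ says that we meet the same points in the reverse order. Writing $v_{m+1}:=\ol0$, we therefore have
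\[
\delta_v=\prod_{i=1}^m y_{0v_iv_{i+1}},\qquad \delta_{v^*}=\prod_{i=1}^m(1-y_{0v_iv_{i+1}}).
\]
Our function is $\sum_v f(v)\delta_v$, so it lies in $F'_m$. Under the extra hypothesis it also equals
\[
\frac12\sum_v f(v)\big(\delta_v+(-1)^{m-1}\delta_{v^*}\big),
\]
and the terms of degree $m$ cancel inside each parenthesis.
\end{proof}

\begin{example}\label{ex:two}
For $v=12$ we get $\delta_{12}-\delta_{\ol2\,\ol1}=y_{012}+y_{02\ol0}-1\in F'_1$.
\end{example}

\section{The $d=3$ case and $T$-equivariant cohomology}\label{sec:d3}

\subsection{Betti numbers}
Define $\beta_k$ by
\begin{equation}\label{eq:beta}
\sum_k\beta_kt^k=(1+t)(1+3t)\cdots(1+(2n-1)t).
\end{equation}

\begin{lemma}[Feichtner--Ziegler \cite{FZ}]\label{lem:betti}
The cohomology of $\Y^3$ vanishes in odd degrees, and $\dim H^{2k}\Y^3=\beta_k$.
\end{lemma}

\begin{proof}
By Fadell--Neuwirth \cite{FN}, the map $\Conf_{2n+1}(\SSS^3)\to\Conf_{2n}(\SSS^3)$ that forgets the last point is a fiber bundle. Normalize $p_0=1$. The pullback of this bundle along $p\mapsto(p_0,-p_0,\dots,p_{n-1},-p_{n-1})$ is the map $\Y^3\to\mathcal{Y}^3_n$ that forgets $p_n$. The fiber is $\SSS^3$ minus $2n$ points, which is homotopy equivalent to a wedge of $2n-1$ two-spheres. By induction from the point $\mathcal{Y}^3_1$, all these spaces are simply connected and the Serre spectral sequence is concentrated in even degrees. Hence it degenerates, and this step multiplies $\sum_k t^k\dim H^{2k}$ by $1+(2n-1)t$.
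\end{proof}

\subsection{Evaluation at fixed points}
Let $T=U(1)$ act on $\Y^3$ by conjugating every coordinate. This action commutes with $B_{n+1}$ and fixes $\Y^1$ pointwise. For a $T$-space $X$, write $H_T^*X:=H^*(ET\times_TX)$. This is an algebra over $H^*_T(\mathrm{pt})=\Q[u]$, where $\deg u=2$. The circle bundle $ET\times X\to ET\times_TX$ has Gysin sequence
\[
\cdots\longrightarrow H^{j-1}X\longrightarrow H_T^{j-2}X\xrightarrow{\ u\ }H_T^jX\longrightarrow H^jX\longrightarrow H_T^{j-1}X\longrightarrow\cdots.
\]
Take $X=\Y^3$. By Lemma~\ref{lem:betti} and induction on $j$, we have $H^j_T\Y^3=0$ for odd $j$. We are left with exact sequences of $B_{n+1}$-modules
\begin{equation}\label{eq:gysin}
0\longrightarrow H_T^{2k-2}\Y^3\xrightarrow{\ u\ }H_T^{2k}\Y^3\longrightarrow H^{2k}\Y^3\longrightarrow0.
\end{equation}
In particular,
\begin{equation}\label{eq:dimT}
\dim H_T^{2k}\Y^3=\beta_0+\dots+\beta_k.
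\end{equation}

A class $\xi\in H_T^{2k}\Y^3$ restricts at a fixed point $p\in\Y^1$ to a rational multiple of $u^k$, which we write as $\rho(\xi)(p)\,u^k$. By homotopy invariance, $\rho(\xi)(p)$ depends only on the chamber of $p$. This defines a $B_{n+1}$-equivariant ring homomorphism
\[
\rho:H_T^*\Y^3\longrightarrow H^0\Y^1,\qquad\rho(u)=1.
\]

\begin{prop}\label{prop:upper}
For every $k\geq 0$, we have $F_k\subseteq\rho(H_T^{2k}\Y^3)$.
\end{prop}

\begin{proof}
Since $\rho$ is multiplicative and $\rho(u)=1$, it suffices to show that each $y_{abc}$ lies in $\rho(H^2_T\Y^3)$. Let $\psi(p)\in\SSS^2$ be the direction of the nonzero vector
\[
\kappa(p_a^{-1}p_c)-\kappa(p_a^{-1}p_b)\in\R^3.
\]
The map $\psi:\Y^3\to\SSS^2$ is $T$-equivariant, where $T$ acts on $\SSS^2$ by conjugation. For $p\in\Y^1$, formula \eqref{eq:cot} shows that $\psi(p)=\ii$ if $y_{abc}(p)=1$, and $\psi(p)=-\ii$ otherwise.

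The tangent planes to $\SSS^2$ at $\ii$ and $-\ii$ are the same representation of $T$, of weight $2$, with opposite orientations. So for one of the two orientations of $\SSS^2$, the equivariant Euler class $\chi\in H^2_T\SSS^2$ of the tangent bundle restricts to $\pm2u$ at $\pm\ii$. Therefore $\rho(\psi^*\chi+2u)=4y_{abc}$.
\end{proof}

\section{The Mantaci--Reutenauer idempotents}\label{sec:MR}

\subsection{Vazirani's construction}
We use the formulas of \cite[\S2]{DT}; see Bastidas--Brauner--Saliola \cite{BBS} for another construction. Let $J\subseteq[n]$ have size $m\geq 1$. Let $S_J\le B_J$ be the subgroup of unsigned permutations, and let $\eta_J$ be the central element of $B_J$ that negates every letter of $J$. Put
\[
r_J:=\sum_{A\subseteq[m-1]}\frac{(-1)^{|A|}}{|A|+1}\sum_{\substack{s\in S_J\\ \Des(s)\subseteq A}}s,
\qquad e_J^\pm:=\tfrac12(1\pm\eta_J)\,r_J,
\]
where $\Des(s)=\{i:s_i>s_{i+1}\}$. The element $r_J$ is the \emph{Reutenauer idempotent}.

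A \emph{signed composition} of $n$ is a sequence $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of nonzero integers with $\sum_i|\alpha_i|=n$. Write $\ell(\alpha)=\ell$, and let $\ell^+(\alpha)$ be the number of positive parts. Cut $[n]$ into consecutive intervals $J_1,\dots,J_\ell$ with $|J_i|=|\alpha_i|$. Let $e_i$ be $e^+_{J_i}$ or $e^-_{J_i}$ according to the sign of $\alpha_i$, and let $X_\alpha$ be the sum of all $\tau\in S_n$ that are increasing on each $J_i$.

\begin{definition}\label{def:idem}
In the group algebra $\Q[B_n]$, put
\[
I_\alpha:=X_\alpha\,e_1\cdots e_\ell,\qquad \g_k:=\sum_{\alpha:\ \ell^+(\alpha)=k}\frac{I_\alpha}{\ell(\alpha)!}\quad(0\le k\le n).
\]
\end{definition}

Summing $I_\alpha/\ell(\alpha)!$ only over the rearrangements $\alpha$ of a fixed signed partition $(\lambda^+,\lambda^-)$ gives Vazirani's element $\g_{(\lambda^+,\lambda^-)}$. These elements are pairwise orthogonal idempotents (\cite{V}; see \cite[Prop.~2.5 and \S2.7]{DT}). Hence so are $\g_0,\dots,\g_n$, and the sum of the right ideals $G_n^{(k)}=\g_k\Q[B_n]$ is direct.

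\subsection{The idempotents as functions on chambers}
We now evaluate $I_\alpha$ using \eqref{eq:fn}.

\begin{lemma}\label{lem:product}
For every $w\in B_n$, we have $I_\alpha(w)=\prod_{i=1}^{\ell}e_i(w|_{J_i})$.
\end{lemma}

\begin{proof}
There is a unique factorization $w^{-1}=\tau\, \sigma_1^{-1}\cdots \sigma_\ell^{-1}$ with $\sigma_i\in B_{J_i}$ and $\tau\in S_n$ increasing on each $J_i$. Indeed, the equation says that $w(\tau(j))=\sigma_i(j)$ for $j\in J_i$. So $\tau$ must list, in increasing order, the positions that the letters of $w|_{J_i}$ occupy in $w$, and then $\sigma_i=w|_{J_i}$. Now take the coefficient of $w^{-1}$ in $X_\alpha e_1\cdots e_\ell$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $|J|=m$. The identity has coefficient $1/(2m)$ in both $e_J^+$ and $e_J^-$. Moreover, $e^+_J(v^*)=(-1)^{m-1}e_J^+(v)$ for all $v\in B_J$.
\end{lemma}

\begin{proof}
If $s\in S_J$ has $j$ descents, then its coefficient in $r_J$ is
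\[
\sum_{\Des(s)\subseteq A\subseteq[m-1]}\int_0^1(-x)^{|A|}\,dx=\int_0^1(-x)^j(1-x)^{m-1-j}\,dx.
\]
For $j=0$ this is $1/m$, which gives the first claim. The substitution $x\mapsto1-x$ shows that replacing $j$ by $m-1-j$ multiplies the integral by $(-1)^{m-1}$. Let $\omega\in S_J$ reverse the order of $J$. Since $s\mapsto\omega s$ exchanges ascents and descents, $\omega r_J=(-1)^{m-1}r_J$. Also $\eta_Je_J^+=e_J^+$ and $v^*=v\omega\eta_J$. Therefore $e_J^+(v^*)=(\omega\eta_Je^+_J)(v)=(-1)^{m-1}e_J^+(v)$.
\end{proof}

\begin{prop}\label{prop:lower}
For $0\le k\le n$, we have $G_n^{(n-k)}\subseteq F'_k$ and $\dim G_n^{(n-k)}=\beta_k$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:degree} and~\ref{lem:block}, the $i$-th factor in Lemma~\ref{lem:product} lies in $F'_{|\alpha_i|}$, and it lies in $F'_{|\alpha_i|-1}$ if $\alpha_i>0$. So $I_\alpha\in F'_{n-\ell^+(\alpha)}$, and hence $\g_{n-k}\in F'_k$. As $F'_k$ is a right $B_n$-submodule, it contains $G_n^{(n-k)}$.

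The dimension of $G_n^{(j)}$ is the trace of left multiplication by the idempotent $\g_j$ on $\Q[B_n]$, namely $2^nn!\,\g_j(1)$. Lemmas~\ref{lem:product} and~\ref{lem:block} give $I_\alpha(1)=\prod_i\frac1{2|\alpha_i|}$. Writing $[x^n]$ for the coefficient of $x^n$, we obtain
\begin{align*}
\sum_{j}t^j\dim G_n^{(j)}&=2^nn!\,[x^n]\sum_{\ell\ge0}\frac1{\ell!}\bigg(\sum_{m\ge1}\frac{(t+1)x^m}{2m}\bigg)^{\ell}\\
&=2^nn!\,[x^n]\,(1-x)^{-(t+1)/2}=(t+1)(t+3)\cdots(t+2n-1).
\end{align*}
By \eqref{eq:beta}, the coefficient of $t^{n-k}$ is $\beta_k$.
\end{proof}

\begin{example}
Let $n=2$. Then $\g_2$ is the constant function $1/8$, and $\g_1=I_{(2)}+\frac12\big(I_{(1,-1)}+I_{(-1,1)}\big)$, where
\[
I_{(1,-1)}=\tfrac14(\delta_2-\delta_{\ol2}),\qquad I_{(-1,1)}=\tfrac14(\delta_1-\delta_{\ol1}),\qquad
I_{(2)}=\tfrac14(\delta_{12}-\delta_{\ol2\,\ol1})+\tfrac14(\delta_{\ol1\,\ol2}-\delta_{21}).
\]
The first two functions visibly lie in $F'_1$, and the third does so by the cancellation in Example~\ref{ex:two}.
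\end{example}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} give the chain \eqref{eq:chain} for $0\le k\le n$. Its first term has dimension $\beta_0+\dots+\beta_k$ by Proposition~\ref{prop:lower}, and so does $H_T^{2k}\Y^3$ by \eqref{eq:dimT}. Therefore
\begin{equation}\label{eq:equal}
G_n^{(n)}\oplus\dots\oplus G_n^{(n-k)}=F'_k=F_k,
\end{equation}
and $\rho:H_T^{2k}\Y^3\to F_k$ is an isomorphism of $B_{n+1}$-modules. Since $\rho(u)=1$, this isomorphism carries $uH_T^{2k-2}\Y^3$ onto $F_{k-1}$. By \eqref{eq:gysin}, it induces a $B_{n+1}$-isomorphism
\[
H^{2k}\Y^3\cong F_k/F_{k-1},
\]
which is \eqref{eq:iso2}. On restriction to $B_n$, the left side becomes $H^{2k}\ZZ^3$. By \eqref{eq:equal}, the right side becomes $F'_k/F'_{k-1}\cong G_n^{(n-k)}$. This proves \eqref{eq:iso1} and shows that \eqref{eq:iso2} lifts it.
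\end{proof}

\subsection{Consequences}
Equation \eqref{eq:equal} sharpens Theorem~\ref{thm:main}: the right ideals $G_n^{(n-k)}$ themselves split the Heaviside filtration. The proof also recovers the following results of \cite{B}.

\begin{cor}
The isomorphisms \eqref{eq:iso2} form a ring isomorphism $H^*\Y^3\cong\gr(H^*\Y^1)$. As an ungraded $B_{n+1}$-module, $H^*\Y^3$ is the permutation representation on the chambers of $\Y^1$, and its restriction $H^*\ZZ^3$ to $B_n$ is the regular representation.
\end{cor}

\begin{proof}
Both $\rho$ and the map $H^*_T\Y^3\to H^*\Y^3$ are ring homomorphisms. Lemma~\ref{lem:degree} with $J=[n]$ gives $F_n=H^0\Y^1$, and Maschke's theorem gives $F_n\cong\bigoplus_kF_k/F_{k-1}$.
\end{proof}

\begin{remark}
The ring presentations and the finer decomposition by signed partitions in \cite{B} are not part of Theorem~\ref{thm:main}, and we have not reproved them.
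\end{remark}

\end{document}
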